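\documentclass[11pt, twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\mathrm{ev}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
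\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{step}{Step}
\newtheorem{stepi}{Step}

\begin{document}

\title[The De Concini--Kac--Procesi conjecture for quantum $\gl(m|n)$]
{The De Concini--Kac--Procesi conjecture for quantum general linear supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple modules of the unrestricted quantum supergroup of $\gl(m|n)$ at a root of unity of odd order $\ell$ lie over conjugacy classes of pairs $(g_0,g_1)\in\GL_m\times\GL_n$. We prove that the dimension of every module over a class $\cO$ is divisible by $\ell^{\dim\cO/2}\,2^{r}$, where $r$ is the rank of the map $Y\mapsto g_0Y-Yg_1$ on $m\times n$ matrices. We also show that every class carries a simple module of exactly this dimension.

Both results come from a theorem on characters. For a grading by the center of a suitable Levi subgroup, one explicit Laurent polynomial is a character and divides all the others. The proof reduces to diagonal central characters by tensoring with a module that lies over a pseudo-reflection.
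\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Enveloping algebras in characteristic $p$ and quantum groups at roots of unity are finite modules over a large central subalgebra. In both settings, the geometry of this subalgebra constrains the dimensions of representations. For a reductive Lie algebra in characteristic $p$, Kac and Weisfeiler conjectured that a module whose $p$-character lies in a coadjoint orbit $\cO$ has dimension divisible by $p^{\dim\cO/2}$. This was proved by Premet \cite{P} under mild conditions on $p$.

\smallbreak

The quantum counterpart goes back to De Concini, Kac and Procesi \cite{DK,DKP1}. They attached a conjugacy class $\cO$ of the corresponding group to each simple module of $U_\zeta(\mathfrak g)$, where $\zeta$ has odd order $\ell$, and conjectured that $\ell^{\dim \cO/2}$ divides its dimension. They proved this for regular classes in \cite{DKP2}. Type $A$ with $\ell$ prime was treated by Cantarini \cite{C}, and spherical classes by Cantarini, Carnovale and Costantini \cite{CCC}. A proof for all types, based on $q$-W-algebras, was given by Sevostyanov \cite{S}. A companion problem asks whether the bound is attained; see \cite{CS}.

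\smallbreak

For Lie superalgebras the odd part contributes a power of $2$. Wang and Zhao \cite{WZ} formulated a super Kac--Weisfeiler conjecture and proved it for basic classical Lie superalgebras in characteristic $p$. Modules attaining their bound for $\gl(m|n)$ were found by Zeng and Shu \cite{ZS}.

\smallbreak

Less is known about quantum supergroups. Zhang \cite{Z} constructed representations of $U_\zeta(\gl(m|n))$, and Abdesselam, Arnaudon and Bauer \cite{AAB} worked out the case of $\mathfrak{sl}(2|1)$. Andruskiewitsch, Angiono and Yakimov \cite{AAY} extended the Poisson geometry of \cite{DKP1} to \emph{large quantum groups}, a class built from Nichols algebras of diagonal type that includes the quantum supergroups. Simple modules of these algebras are again distributed over conjugacy classes, so the problem of De Concini, Kac and Procesi makes sense for them. As far as we know, it has remained open for $\gl(m|n)$.

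\subsection{Goals and content}

We solve the problem for $U=U_\zeta(\gl(m|n))$, for all $m,n$ and all odd $\ell>1$. A character $\chi$ of the central Hopf subalgebra of $U$ determines an element $g=(g_0,g_1)$ of $G=\GL_m\times \GL_n$. Let $\cO_g$ be its conjugacy class, let $r(g)$ be the rank of the linear map $Y\mapsto g_0Y-Yg_1$ on $m\times n$ matrices, and put
\begin{align}\label{eq:d(g)}
d(g)=\ell^{\dim \cO_g/2}\;2^{\,r(g)}.
\end{align}
Our first main result is that $d(g)$ divides the dimension of every $U$-module with central character $\chi$. Our second main result is that a simple module of dimension $d(g)$ exists for every $\chi$. The power of $\ell$ in the first result is what the original conjecture predicts for the even subalgebra. The power of $2$, and the existence of modules attaining the bound, are the new content. We do not treat other types of supergroups or roots of unity of even order.

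\smallbreak

The proof works with characters instead of dimensions. When $g$ is in Jordan form, modules can be graded with one variable for each Jordan block, as in Jantzen's treatment of $p$-characters of standard Levi form \cite{J}. Each pair of blocks should then contribute a polynomial factor to every character. These factors are pairwise coprime, so they can be detected one at a time. To detect one, we tensor with a small module lying over a pseudo-reflection. This moves the eigenvalues of the larger block away from those of the smaller one, and for blocks with disjoint spectra the answer can be read off from diagonal central characters. Dividing by the character of the small module leaves exactly the expected exponent. The only case of the original conjecture that we use is that of regular classes.

\smallbreak

The paper is organized as follows.

In \S\ref{sec:prelim} we recall the quantum supergroup and the results of De Concini, Kac and Procesi on its even subalgebra.

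In \S\ref{sec:characters} we study how the set of graded characters behaves under tensor products, specialization and conjugation.

The main result of \S\ref{sec:diagonal} is Theorem \ref{thm:diagonal}, which settles the case of diagonal central characters by means of reflections.

In \S\ref{sec:general} we prove the theorem on characters, Theorem \ref{thm:graded}. Both main results are deduced from it in Theorem \ref{thm:main}.

Some remaining problems are collected in \S\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Conventions}
The ground field is $\C$. We fix an odd integer $\ell>1$ and a primitive $\ell$-th root of unity $\zeta$. We write $\cA$ for the localization of $\C[q]$ at $q=\zeta$, and $(k)_y=1+y+\dots+y^{k-1}$. Brackets are supercommutators. Modules over the specialized algebras are finite-dimensional.

We fix $m,n\ge0$ and set $N=m+n$ and $\I=\{1,\dots,N\}$. We put $q_i=q$, $\zeta_i=\zeta$ for $i\le m$, and $q_i=q^{-1}$, $\zeta_i=\zeta^{-1}$ for $i>m$. Let $X=\Z^N$, with standard basis $(e_i)_{i\in\I}$. The \emph{roots} are the vectors $e_i-e_j$ with $i\neq j$. Such a root is \emph{positive} if $i<j$. It is \emph{even} if $i,j\le m$ or $i,j>m$, and \emph{odd} otherwise. We set
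\begin{align*}
h_{ij}=\begin{cases}\ell, & e_i-e_j\text{ even},\\ 2, & e_i-e_j\text{ odd}.\end{cases}
\end{align*}

\subsection{The quantum supergroup}
The $\C(q)$-superalgebra $U_q=U_q(\gl(m|n))$ has commuting even generators $K_i^{\pm1}$, $i\in\I$, and generators $E_i,F_i$, $1\le i<N$, which are odd exactly when $i=m$. Put $K_{ij}=K_iK_j^{-1}$. The \emph{root vectors} are $E_{i,i+1}=E_i$, $E_{i+1,i}=F_i$ and, for $i<j<N$,
\begin{align*}
E_{i,j+1}&=E_{ij}E_j-q_j^{-1}E_jE_{ij}, & E_{j+1,i}&=F_jE_{ji}-q_jE_{ji}F_j.
\end{align*}
The defining relations are
\begin{gather*}
K_aE_iK_a^{-1}=q_a^{\delta_{ai}-\delta_{a,i+1}}E_i,\qquad K_aF_iK_a^{-1}=q_a^{\delta_{a,i+1}-\delta_{ai}}F_i,\\
[E_i,F_j]=\delta_{ij}\,\frac{K_{i,i+1}-K_{i,i+1}^{-1}}{q_i-q_i^{-1}},
\end{gather*}
together with the Serre relations
\begin{gather*}
[E_i,E_j]=0\quad (|i-j|>1),\qquad E_m^2=0,\qquad [E_{m-1,m+2},E_m]=0,\\
E_i^2E_j-(q+q^{-1})E_iE_jE_i+E_jE_i^2=0\quad (|i-j|=1,\ i\ne m)
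\end{gather*}
and their analogues for the $F_i$. Relations with an index out of range are omitted. This is a Hopf superalgebra in which the $K_i$ are group-like and
\begin{align*}
\Delta(E_i)&=E_i\ot1+K_{i,i+1}\ot E_i, & \Delta(F_i)&=F_i\ot K_{i,i+1}^{-1}+1\ot F_i .
\end{align*}
It is $X$-graded, with $\deg K_i=0$ and $\deg E_{ij}=e_i-e_j$.

Given a total order on the roots, an \emph{ordered monomial} is a product of powers of the root vectors taken in that order, in which the odd ones have exponent at most $1$. We need the following facts. They can be found in \cite{Z}; see also \cite{Y} for \ref{item:pbw}, and \cite{DW} for a complete table of commutators.

\begin{prop}\label{prop:relations}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:rank-one} For $i<j$ we have $[E_{ij},E_{ji}]=(K_{ij}-K_{ij}^{-1})/(q_i-q_i^{-1})$. Odd root vectors have square zero.

\item\label{item:commutation} Let $\alpha=e_a-e_b$ and $\beta=e_c-e_d$ be roots with $\beta\neq\pm\alpha$. For some $\gamma\in\pm q^{\Z}$, the element $E_{ab}E_{cd}-\gamma E_{cd}E_{ab}$ is an $\cA[K_1^{\pm1},\dots,K_N^{\pm1}]$-multiple of
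\begin{itemize}
\item the root vector of $\alpha+\beta$, if this is a root;
\item $E_{ad}E_{cb}$, if $a,b,c,d$ are distinct and exactly one of $c,d$ lies between $a$ and $b$.
\end{itemize}
In all other cases it is zero.

\item\label{item:pbw} Let $U_q^+$, $U_q^-$, $U_q^0$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_i^{\pm1}$, respectively. The multiplication $U_q^-\ot U_q^0\ot U_q^+\to U_q$ is bijective, and $U^0_q$ is a Laurent polynomial algebra. For a lexicographic order, the ordered monomials in the positive (negative) root vectors form a basis of $U_q^+$ (of $U_q^-$). \qed
\end{enumerate}
\end{prop}

Let $U_\cA\subset U_q$ be the $\cA$-subalgebra generated by the $K_i^{\pm1}$, $E_i$, $F_i$. Our object of study is
\begin{align*}
U=U_\zeta(\gl(m|n))=U_\cA/(q-\zeta)U_\cA.
\end{align*}
We will have to reorder root vectors freely. This is done with a filtration, as in \cite{DK}.

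\begin{lemma}\label{lem:any-order}
For every total order on the roots, $U_\cA$ is spanned over $\cA[K_1^{\pm1},\dots,K_N^{\pm1}]$ by the ordered monomials.
\end{lemma}

\begin{proof}
The function $w(k)=k(2N-k)$ is strictly increasing and strictly concave on $[0,N]$, and $w(0)=0$. Give $E_{ij}$ the weight $w(|i-j|)$ and $K_i^{\pm1}$ the weight $0$. By induction on the weight, it suffices to see that the correction terms in Proposition \ref{prop:relations} \ref{item:rank-one}, \ref{item:commutation} have smaller weight than the products being reordered.

This is clear in \ref{item:rank-one}. Call $|i-j|$ the length of $e_i-e_j$. If $\alpha+\beta$ is a root, then its length is the sum or the difference of the lengths $x,y$ of $\alpha,\beta$, and $w(|x\pm y|)<w(x)+w(y)$. In the other case of \ref{item:commutation}, let $x,y,z>0$ be the consecutive gaps between the four indices. The lengths $x+y$, $y+z$ are replaced either by $x+y+z$, $y$ or by $x$, $z$. The weight drops by concavity in the first situation and by monotonicity in the second.
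\end{proof}

Hence the basis of Proposition \ref{prop:relations} \ref{item:pbw} is an $\cA$-basis of $U_\cA$. In particular, the triangular decomposition and the bases of its three factors descend to $U$.

\subsection{The central Hopf subalgebra}
Let $U^{\ev}\subset U$ be the Hopf subalgebra generated by the $K_i^{\pm1}$ and the even root vectors. Thus $U^\ev=U_\zeta(\gl_m)\ot U_{\zeta^{-1}}(\gl_n)$. We define $U_\cA^\ev$ and $U_q^\ev$ likewise. Let $Z\subset U^\ev$ be the subalgebra generated by the $K_i^{\pm\ell}$ and the $\ell$-th powers of the even root vectors.

We view $G=\GL_m\times\GL_n$ as a block diagonal subgroup of $\GL_N$. Let $T$, $B_+$, $B_-$ be its subgroups of diagonal, upper triangular and lower triangular matrices. Set
\begin{align*}
G^*&=\{(b_+,b_-)\in B_+\times B_-:\ \diag(b_+)\diag(b_-)=1\},\\
\pi&\colon G^*\to G,\qquad \pi(b_+,b_-)=b_-^{-1}b_+ .
\end{align*}

\begin{theorem}[De Concini--Kac--Procesi]\label{thm:DKP}
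The algebra $Z$ is a central Hopf subalgebra of $U^\ev$. It has a Poisson bracket given by
\[\{z,z'\}=[\tilde z,\tilde z']/(q-\zeta) \bmod (q-\zeta),\]
where $\tilde z,\tilde z'\in U_\cA^\ev$ are lifts of $z,z'$. There is an isomorphism of algebraic groups $\Spec Z\simeq G^*$, $\chi\mapsto(b_+,b_-)$, with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:DKP-coordinates} The diagonal entries of $b_+$ are the $\chi(K_i^\ell)$. As an element of $Z$, the $(i,j)$ entry of $b_\pm$ is homogeneous of degree $\ell(e_i-e_j)$. For $i\ne m$, the $(i,i+1)$ entry of $b_+$ is $E_i^\ell$ times a unit. The matrix $b_-$ is diagonal if and only if $\chi$ vanishes on the $\ell$-th powers of the negative even root vectors.

\item\label{item:DKP-leaves} The symplectic leaves of $G^*$ are the connected components of the sets $\pi^{-1}(\cO)$, where $\cO$ is a conjugacy class of $G$.

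\item\label{item:DKP-regular} If $\pi(\chi)$ is regular, then every simple $U^\ev$-module on which $Z$ acts by $\chi$ has dimension $\ell^{\binom m2+\binom n2}$. \qed
\end{enumerate}
\end{theorem}

Part \ref{item:DKP-regular} is proved in \cite{DKP2} and the rest in \cite{DKP1}; see also \cite{DP}. These sources deal with the simply connected form of $U_\zeta(\mathfrak{sl}_k)$. One passes to $\gl_k$ by adjoining a central group-like $k$-th root $C$ of $K_1\cdots K_k$. This turns $U_\zeta(\gl_k)$ into the tensor product of that form with $\C[C^{\pm1}]$.

The next fact is known, cf.\ \cite{Z,AAY}. We include the short argument.

\begin{lemma}\label{lem:central}
The subalgebra $Z$ is central in $U$, and $U$ is a free $Z$-module with a finite $X$-homogeneous basis.
\end{lemma}

\begin{proof}
Consider the left adjoint action of $U_q^\ev$ on $U_q$. The element $E_m$ is a lowest weight vector, and $F_mK_{m,m+1}$ is a highest weight vector. Let $u$ be either of them. By the Serre relations, $u$ generates a copy of $\C(q)^m\ot(\C(q)^n)^*$ or of its dual. All degrees in this module are odd roots, so the $\ell$-th powers of the even root vectors act on it by zero. At $q=\zeta$ the $K_i^\ell$ act trivially. Thus $(\ad z)u=\varepsilon(z)u$ in $U$ for all $z\in Z$. Since $Z$ is a Hopf subalgebra, we get $zu=\sum((\ad z_{(1)})u)\,z_{(2)}=uz$.

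A basis is obtained from the one in Proposition \ref{prop:relations} \ref{item:pbw} by keeping the monomials whose exponents lie between $0$ and $\ell-1$.
\end{proof}

We identify $\Spec Z$ with $G^*$ and put $U_\chi=U/U\ker\chi$ for $\chi\in G^*$. Every simple $U$-module is a module over exactly one of the finite-dimensional algebras $U_\chi$.

\section{Characters of graded modules}\label{sec:characters}

Consider a partition of $\I$ into intervals $I_1,\dots,I_s$, each contained in $\{1,\dots,m\}$ or in $\{m+1,\dots,N\}$. We call the block diagonal group $L=\prod_a\GL(I_a)\subset G$ a \emph{standard Levi subgroup}. The extreme cases are $T$ and $G$.

Let $X_L\simeq\Z^s$ be the quotient of $X$ that identifies the $e_i$ with $i$ in the same interval. Its group ring is $R_L=\Z[x_1^{\pm1},\dots,x_s^{\pm1}]$. The torus $S_L=\Hom(X_L,\C^\times)$ acts on $U$ through the grading, and acts on $G^*$ by Poisson automorphisms. By Theorem \ref{thm:DKP} \ref{item:DKP-coordinates}, its fixed point set is
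\[L^*=G^*\cap(L\times L).\]
For $\chi\in L^*$ the algebra $U_\chi$ is therefore $X_L$-graded. The \emph{character} of an $X_L$-graded module $V$ is $\ch V=\sum_\nu(\dim V_\nu)\,x^\nu$. We set
\begin{align*}
\cC_L(\chi)=\{\ch V:\ V\text{ is an $X_L$-graded $U_\chi$-module}\}\subset R_L .
\end{align*}
This set is closed under sums and under multiplication by monomials.

\subsection{Three elementary properties}

\begin{lemma}\label{lem:gradable}
Let $L\subset L'$ be standard Levi subgroups and $\chi\in L^*$. The projection $R_L\to R_{L'}$ maps $\cC_L(\chi)$ onto $\cC_{L'}(\chi)$. The dimensions of the $U_\chi$-modules are the numbers $f(1,\dots,1)$ with $f\in\cC_L(\chi)$.
\end{lemma}

\begin{proof}
The connected group $S_L$ preserves the radical of $U_\chi$ and each simple factor $\End V$ of the quotient by the radical. A homomorphism from a torus to $\operatorname{PGL}(V)$ lifts to $\GL(V)$, so every simple module $V$ has an $X_L$-grading.

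A simple object among the $X_{L'}$-graded modules is killed by the radical, which is graded and nilpotent. It is then a graded module over some $\End V$, hence a shift of $V$ with the induced $X_{L'}$-grading. Every shift lifts to $X_L$. Both claims follow by taking composition factors.
\end{proof}

\begin{remark}\label{rem:super}
The parity map $X\to\Z/2$, $\mu\mapsto\sum_{i>m}\mu_i$, factors through $X_L$, so graded modules are supermodules. By the lemma, the set of dimensions is the same for modules and for supermodules.
\end{remark}

\begin{lemma}\label{lem:tensor}
If $\chi,\chi'\in L^*$, then $\cC_L(\chi)\,\cC_L(\chi')\subset\cC_L(\chi\chi')$.
\end{lemma}

\begin{proof}
Take the tensor product of supermodules. It is graded because $\Delta$ preserves degrees, and $Z$ acts on it by $(\chi\ot\chi')\Delta=\chi\chi'$.
\end{proof}

\begin{lemma}\label{lem:closed}
For each $f\in R_L$, the set $\{\chi\in L^*: f\in\cC_L(\chi)\}$ is Zariski closed.
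\end{lemma}

\begin{proof}
We may assume that $f=x^{\nu_1}+\dots+x^{\nu_d}$. Let $P_\chi$ be the free graded $U_\chi$-module with generators of degrees $\nu_1,\dots,\nu_d$. Then $f\in\cC_L(\chi)$ if and only if $P_\chi$ has a graded quotient with character $f$.

By Lemma \ref{lem:central}, we can identify all the $P_\chi$ with one graded vector space $P$, in such a way that the action of $U$ depends regularly on $\chi$. The graded subspaces $P'\subset P$ with $\ch(P/P')=f$ form a projective variety $\mathcal G$. The pairs $(\chi,P')$ such that $P'$ is a submodule of $P_\chi$ form a closed subset of $L^*\times\mathcal G$, and its projection to $L^*$ is closed.
\end{proof}

\subsection{Invariance under conjugation}
The next statement is a graded version of the quantum coadjoint action of \cite{DKP1}. The use of parallel transport is standard, see \cite{DP,BG}.

\begin{prop}\label{prop:conjugation}
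Let $\chi,\chi'\in L^*$ be such that $\pi(\chi)$ and $\pi(\chi')$ are conjugate in $L$. Then $U_\chi\simeq U_{\chi'}$ as $X_L$-graded algebras. In particular, $\cC_L(\chi)=\cC_L(\chi')$.
\end{prop}

\begin{proof}
Let $z\in Z$ have degree $0$ in $X_L$, and choose a lift $\tilde z\in U^\ev_\cA$ of the same degree. As $z$ is central in $U$ and $U_\cA$ is free over $\cA$, the rule $u\mapsto[\tilde z,u]/(q-\zeta)$ induces a derivation $D_z$ of $U$ of degree $0$. Its restriction to $Z$ is the Hamiltonian vector field $\xi_z$. This field is $S_L$-invariant, hence tangent to $L^*$.

View $U$ as a bundle of algebras on $G^*$, with a homogeneous frame $(u_k)$ as in Lemma \ref{lem:central}. Along an integral curve of $\xi_z$ in $L^*$ we define a connection by
\[\nabla\Big(\sum_k f_ku_k\Big)=\sum_k \big(f_k'\,u_k+f_k\,D_z(u_k)\big).\]
It agrees with $D_z$ on the restrictions of elements of $U$, so it is a derivation. It also preserves the grading. Parallel transport therefore identifies the fibers along the curve as graded algebras.

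Let $\Sigma$ be a symplectic leaf that meets $L^*$. It is stable under $S_L$, and the fixed point set $\Sigma\cap L^*$ is a submanifold. At each point, its tangent space is the $S_L$-fixed part of the tangent space of $\Sigma$, and this part is spanned by the $\xi_z$ with $z$ of degree $0$. Hence the graded isomorphism class of the fiber is constant on each connected component of $\Sigma\cap L^*$.

Let $\cO$ be the $L$-conjugacy class of $\pi(\chi)$. By Theorem \ref{thm:DKP} \ref{item:DKP-leaves}, the isomorphism class is constant on each connected component of $L^*\cap\pi^{-1}(\cO)$. It remains to compare different components. The set $\pi(L^*)$ is the open Bruhat cell of $L$, so $\cO\cap\pi(L^*)$ is irreducible. The map $\pi\colon L^*\to\pi(L^*)$ is a Galois covering, whose group consists of the left translations by the elements $(\sigma,\sigma)$ with $\sigma=\diag(\sigma_1,\dots,\sigma_N)$, $\sigma_i=\pm1$. This group thus permutes the components transitively.

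Finally, $K_i\mapsto\sigma_i$, $E_i\mapsto0$, $F_i\mapsto 0$ defines a character $\hat\sigma$ of $U$. Its restriction to $Z$ is $(\sigma,\sigma)$, because $\ell$ is odd. The graded automorphism $(\hat\sigma\ot\id)\Delta$ of $U$ induces an isomorphism $U_{(\sigma,\sigma)\psi}\simeq U_\psi$ for every $\psi\in L^*$.
\end{proof}

\section{Diagonal central characters}\label{sec:diagonal}

In this section we determine the greatest common divisor of $\cC_T(\chi)$ for $\chi\in T^*$. Unless a Levi subgroup is mentioned, gradings are by $X=X_T$. We say that a non-zero homogeneous vector $v$ has \emph{weight} $\Lambda\in(\C^\times)^N$ if $K_av=\Lambda_av$ for all $a\in\I$.

\subsection{Rank one}
For $i\neq j$, let $U_{ij}\subset U$ be the subalgebra generated by $E_{ij}$, $E_{ji}$ and all the $K_a^{\pm1}$. Given $\Lambda\in(\C^\times)^N$, put $\kappa=\Lambda_i/\Lambda_j$ and define an integer $k=k_{ij}(\Lambda)$ as follows.
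\begin{itemize}[leftmargin=*]
\item If $e_i-e_j$ is even, $k$ is the least positive integer such that $k=\ell$ or $\kappa^2=\zeta_i^{2(k-1)}$.
\item If $e_i-e_j$ is odd, $k=1$ when $\kappa^2=1$, and $k=2$ otherwise.
\end{itemize}
In both cases,
\begin{align}\label{eq:extreme-cases}
k&=1\quad\text{if }\kappa^2=1, & k&=h_{ij}\quad\text{if }\kappa^{2\ell}\neq1 .
\end{align}
Let $\rho_{ij}(\Lambda)$ be obtained from $\Lambda$ by multiplying $\Lambda_i$ by $\zeta_i^{1-k}$ and $\Lambda_j$ by $\zeta_j^{k-1}$.

\begin{lemma}\label{lem:rank-one}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:string} Let $M$ be a simple object among the graded $U_{ij}$-modules. Then $M$ contains a weight vector killed by $E_{ij}$. If $v$ is such a vector, $\Lambda$ is its weight and $k=k_{ij}(\Lambda)$, then $v,E_{ji}v,\dots,E_{ji}^{k-1}v$ is a basis of $M$. The last of these vectors has weight $\rho_{ij}(\Lambda)$ and is killed by $E_{ji}$.

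\item\label{item:bijective} The map $\rho_{ij}$ is a bijection of $(\C^\times)^N$, with inverse $\rho_{ji}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:string} The kernel of $E_{ij}$ is non-zero, graded and stable under the $K_a$, so it contains a weight vector $v$. We apply Proposition \ref{prop:relations} \ref{item:rank-one}. In the even case it gives
\begin{align*}
E_{ij}E_{ji}^{\,p}\,v=\frac{(\zeta_i^{p}-\zeta_i^{-p})(\kappa\zeta_i^{1-p}-\kappa^{-1}\zeta_i^{p-1})}{(\zeta_i-\zeta_i^{-1})^2}\;E_{ji}^{\,p-1}v,\qquad p\ge1 .
\end{align*}
In the odd case, $E_{ji}^2=0$ and $E_{ij}E_{ji}v=\pm(\kappa-\kappa^{-1})(\zeta-\zeta^{-1})^{-1}v$. In both cases the vectors $E_{ji}^{\,p}v$ span a graded submodule, which must be $M$, and they are non-zero for $p<k$. Moreover $E_{ij}E_{ji}^{\,k}v=0$, so the vectors with $p\ge k$ span a proper graded submodule, which must be zero.

\ref{item:bijective} Let $\Lambda'=\rho_{ij}(\Lambda)$. The ratio $\Lambda'_j/\Lambda'_i$ is $\kappa^{-1}\zeta_i^{2(k-1)}$ in the even case and $\kappa^{-1}$ in the odd case. It follows from the definition that $k_{ji}(\Lambda')=k$, so $\rho_{ji}(\Lambda')=\Lambda$. The same holds with $i$ and $j$ exchanged.
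\end{proof}

\subsection{Arbitrary rank}
For $t=\diag(t_1,\dots,t_N)\in T$ we put
\begin{align}\label{eq:Theta-t}
\Theta_t=\prod_{i<j,\ t_i\neq t_j}(h_{ij})_{x_i/x_j}\ \in R_T .
\end{align}
We will use several times that $(h)_{x_i/x_j}$ is a primitive polynomial whose irreducible factors over $\C$ have the form $x_i/x_j-\omega$, with $\omega$ a root of unity. In particular, such polynomials attached to different pairs $\{i,j\}$ are coprime.

The module with character $\Theta_t$ will be found by following highest weights through reflections. This technique is familiar for Lie superalgebras and for doubles of Nichols algebras \cite{HY,AYY}. Lemma \ref{lem:any-order} lets us apply it inside the fixed algebra $U$.

\begin{theorem}\label{thm:diagonal}
Let $\chi\in T^*$ and $t=\pi(\chi)$. Then $\Theta_t$ belongs to $\cC_T(\chi)$ and divides every element of $\cC_T(\chi)$ in $R_T$.
\end{theorem}

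\begin{proof}
Note that $t_i=\chi(K_i^{2\ell})$. We divide the proof into steps.

\begin{step}\label{step:divides}
$\Theta_t$ divides the character of every graded $U_\chi$-module $V$.
\end{step}

Suppose $t_i\ne t_j$, and take a composition series of $V$ as a graded $U_{ij}$-module. On every factor we have $\kappa^{2\ell}=t_i/t_j\ne1$. By Lemma \ref{lem:rank-one} and \eqref{eq:extreme-cases}, its character is a monomial times $(h_{ij})_{x_i/x_j}$. So each factor of \eqref{eq:Theta-t} divides $\ch V$. These factors are primitive and pairwise coprime, and the claim follows.

\smallbreak

For the rest of the proof, $V$ denotes a simple object among the graded $U$-modules. The $\ell$-th powers of the even root vectors are central and nilpotent on $V$, so they act by zero.

Let $\prec$ be a total order on $\I$. We call a weight vector $v\in V$ \emph{$\prec$-highest} if $E_{ij}v=0$ whenever $i\prec j$. To find one, choose $\tau\colon X\to\Z$ with $\tau(e_i)>\tau(e_j)$ for $i\prec j$, and take a weight vector whose degree maximizes $\tau$. If $v$ is any $\prec$-highest vector, Lemma \ref{lem:any-order} shows that $V=Uv$ is spanned by monomials in the $E_{ji}$, $i\prec j$, applied to $v$. Hence $v$ spans the sum of the components on which $\tau$ is maximal, and is unique up to a scalar. We denote its weight by $\Lambda_\prec(V)$.

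\begin{step}\label{step:reflection}
Let $i\prec j$ be adjacent, and let $\prec'$ be obtained by exchanging them. If $v$ is $\prec$-highest of weight $\Lambda$, then $E_{ji}^{\,k_{ij}(\Lambda)-1}v$ is $\prec'$-highest. Thus $\Lambda_{\prec'}(V)=\rho_{ij}(\Lambda_\prec(V))$.
\end{step}

Choose $\tau\colon X\to\Z$ with $\tau(e_i)=\tau(e_j)$ and $\tau(e_a)>\tau(e_b)$ for all other pairs $a\prec b$. Let $M$ be the sum of the components of $V$ on which $\tau$ is maximal. It contains $v$, and it is killed by the root vectors on which $\tau$ is positive.

Order the roots so that those with $\tau<0$ come first and those with $\tau>0$ come last. For a non-zero homogeneous $u\in M$ we have $V=Uu$, and Lemma \ref{lem:any-order} for this order gives $M=U_{ij}u$. So $M$ is simple as a graded $U_{ij}$-module, and Lemma \ref{lem:rank-one} \ref{item:string} applies.

\begin{step}\label{step:all-weights}
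For every order $\prec$ and every $\Lambda\in(\C^\times)^N$ there is $V$ with $\Lambda_\prec(V)=\Lambda$.
\end{step}

Consider first the usual order. Divide $U$ by the left ideal generated by the positive root vectors, the $K_a-\Lambda_a$, and the $\ell$-th powers of the negative even root vectors. By the triangular decomposition, this gives a non-zero finite-dimensional graded module, and any simple graded quotient will do. The general case follows from Step \ref{step:reflection} and Lemma \ref{lem:rank-one} \ref{item:bijective}, since any two orders are joined by adjacent exchanges.

\begin{step}
$\Theta_t\in\cC_T(\chi)$.
\end{step}

Choose $\prec$ so that the sets $\{i:t_i=c\}$ are intervals. For each eigenvalue $c$ of $t$ fix $a_c$ with $a_c^{2\ell}=c$. As $\ell$ is odd, we can choose $\Lambda_i=\pm a_{t_i}$ with $\Lambda_i^\ell=\chi(K_i^\ell)$. Let $V$ be as in Step \ref{step:all-weights}, with $\prec$-highest vector $v$. It is a $U_\chi$-module.

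If $t_i=t_j$, then $k_{ij}(\Lambda)=1$ by \eqref{eq:extreme-cases}. By Step \ref{step:reflection}, $v$ remains highest for every order obtained from $\prec$ by permuting indices inside the intervals. Therefore $E_{ij}v=0$ whenever $i\prec j$ or $t_i=t_j$. By Lemma \ref{lem:any-order}, $V$ is spanned by the vectors
\begin{align}\label{eq:small-basis}
\Big(\prod_{i\prec j,\ t_i\ne t_j}E_{ji}^{\,p_{ij}}\Big)v,\qquad 0\le p_{ij}<h_{ij},
\end{align}
with the product taken in a fixed order. There are $\Theta_t(1,\dots,1)$ of them, and this number divides $\dim V$ by Step \ref{step:divides}. Hence \eqref{eq:small-basis} is a basis, and $\ch V$ is $\Theta_t$ times a monomial.
\end{proof}

\begin{coro}\label{cor:semisimple-part}
Let $L$ be a standard Levi subgroup and $\chi\in L^*$. Let $t\in T$ be conjugate in $L$ to the semisimple part of $\pi(\chi)$, and let $\Theta_t^L\in R_L$ be the image of $\Theta_t$.
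\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:ss-divides} $\Theta_t^L$ divides every element of $\cC_L(\chi)$.
\item\label{item:ss-attained} If $\pi(\chi)$ is semisimple, then $\Theta_t^L\in\cC_L(\chi)$.
\end{enumerate}
\end{coro}

\begin{proof}
Choose $\chi_0\in T^*$ with $\pi(\chi_0)=t$. By Theorem \ref{thm:diagonal} and Lemma \ref{lem:gradable}, both claims hold for $\chi_0$. So \ref{item:ss-attained} follows from Proposition \ref{prop:conjugation}.

The element $t$ lies in the closure of the $L$-conjugacy class $\cO$ of $\pi(\chi)$. Since $\pi\colon L^*\to L$ is an open map, $\chi_0$ lies in the closure of $L^*\cap\pi^{-1}(\cO)$. Proposition \ref{prop:conjugation} and Lemma \ref{lem:closed} now give $\cC_L(\chi)\subset\cC_L(\chi_0)$, which proves \ref{item:ss-divides}.
\end{proof}

\section{Arbitrary central characters}\label{sec:general}

\subsection{Characters over a Jordan form}
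Let $g\in G$ be in upper triangular Jordan form, with blocks $J_1,\dots,J_s$. Suppose that $J_a$ occupies the interval $I_a$ and has size $\lambda_a$ and eigenvalue $c_a$. Let $L$ be the standard Levi subgroup given by these intervals.

For $a\ne b$ we choose $i\in I_a$, $j\in I_b$ and put
\begin{align*}
\varphi_{ab}&=(h_{ij})_{x_a/x_b}\in R_L, &
r_{ab}&=\begin{cases}\lambda_a\lambda_b, & c_a\ne c_b,\\ \lambda_a\lambda_b-\min(\lambda_a,\lambda_b), & c_a=c_b.\end{cases}
\end{align*}
The polynomial $\varphi_{ab}$ does not depend on $i,j$, and $\varphi_{ba}$ differs from it by a monomial. We define
\begin{align}\label{eq:Phi}
\Phi_g=\prod_{a}\ell^{\binom{\lambda_a}2}\ \prod_{a<b}\varphi_{ab}^{\,r_{ab}} .
\end{align}

\begin{theorem}\label{thm:graded}
Let $\chi\in L^*$ be such that $\pi(\chi)$ is conjugate to $g$ in $L$. Then $\Phi_g$ belongs to $\cC_L(\chi)$ and divides every element of $\cC_L(\chi)$ in $R_L$.
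\end{theorem}

We first isolate the perturbation that separates eigenvalues.

\begin{lemma}\label{lem:pseudo-reflection}
Let $J\in\GL_\lambda$ be a Jordan block and $\Omega\subset\C$ a finite set. There is $y\in\GL_\lambda$ such that
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:y-reflection} $y$ is conjugate to $\diag(\eta,1,\dots,1)$ for some $\eta\neq1$;
\item\label{item:y-cell} $y$ is an upper triangular matrix times a lower triangular one;
\item\label{item:y-spectrum} $Jy$ has no eigenvalue in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $y=1+uv^{\mathsf T}$ with $u,v\in\C^\lambda$. Condition \ref{item:y-reflection} holds when $v^{\mathsf T}u\neq0,-1$. Condition \ref{item:y-cell} is Zariski open and holds at $u=v=0$.

It remains to see that, for each $\omega\in\Omega$, the polynomial $\det(J-\omega+Juv^{\mathsf T})$ in $u,v$ is non-zero. If $\omega$ is not the eigenvalue of $J$, take $u=v=0$. Otherwise $J-\omega$ is the nilpotent Jordan block. Choose $u,v$ so that $Juv^{\mathsf T}$ is the matrix unit in position $(\lambda,1)$. The sum is then a cyclic permutation matrix, which is invertible. Thus a generic pair $(u,v)$ satisfies all the conditions.
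\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $\sigma\in T$ be a square root of $\diag(g)$. By Proposition \ref{prop:conjugation} we may assume that $\chi=(\sigma^{-1}g,\sigma^{-1})$, so that $\pi(\chi)=g$. Let $V$ be an $X_L$-graded $U_\chi$-module, and put $f=\ch V$.

\begin{stepi}\label{step:content}
Every coefficient of $f$ is divisible by $\prod_a\ell^{\binom{\lambda_a}2}$.
\end{stepi}

The elements $K_i^{\pm1}$ and $E_{ij}$ with $i,j\in I_a$ generate a copy of $U_{\zeta^{\pm1}}(\gl_{\lambda_a})$. These subalgebras commute with each other and have degree $0$ in $X_L$. So each homogeneous component of $V$ is a module over their tensor product.

We use Theorem \ref{thm:DKP} \ref{item:DKP-coordinates} to describe the restriction of $\chi$ to the $a$-th subalgebra. It vanishes on the $\ell$-th powers of the negative root vectors, it is non-zero on $E_i^\ell$ whenever $i,i+1\in I_a$, and it takes the value $c_a$ on each $K_i^{2\ell}$. By the same statement for $\gl_{\lambda_a}$, the associated element of $\GL_{\lambda_a}$ is upper triangular, with constant diagonal and no zero on the superdiagonal. This element is regular. By Theorem \ref{thm:DKP} \ref{item:DKP-regular}, every composition factor of a homogeneous component of $V$ has dimension $\prod_a\ell^{\binom{\lambda_a}2}$.

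\begin{stepi}\label{step:pairs}
For $a\neq b$, the polynomial $\varphi_{ab}^{\,r_{ab}}$ divides $f$ in $\C\ot R_L$.
\end{stepi}

If $c_a\ne c_b$, this follows from Corollary \ref{cor:semisimple-part} \ref{item:ss-divides}. Suppose that $c_a=c_b$, and choose the notation so that $\lambda_a\ge\lambda_b$.

Apply Lemma \ref{lem:pseudo-reflection} to $J_a$ and $\Omega=\{c_1,\dots,c_s\}$, and extend $y$ to an element of $L$ by the identity on the other blocks. By \ref{item:y-cell}, after taking a square root of the diagonal factor, we can write $y=b_+b_-^{-1}$ with $\chi'=(b_+,b_-)\in L^*$. Then
\begin{align*}
\pi(\chi')&=b_-^{-1}\,y\,b_-, & \pi(\chi\chi')&=b_-^{-1}\,g\,b_+=b_-^{-1}\,(gy)\,b_- .
\end{align*}

The first of these is conjugate in $L$ to a diagonal matrix with a single entry different from $1$, which lies in $I_a$. By Corollary \ref{cor:semisimple-part} \ref{item:ss-attained},
\begin{align*}
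f'=\ell^{\lambda_a-1}\prod_{a'\neq a}\varphi_{aa'}^{\,\lambda_{a'}}\ \in\ \cC_L(\chi').
\end{align*}
Hence $ff'\in\cC_L(\chi\chi')$ by Lemma \ref{lem:tensor}.

The $a$-th and $b$-th blocks of $gy$ have no common eigenvalue, by \ref{item:y-spectrum}. So Corollary \ref{cor:semisimple-part} \ref{item:ss-divides}, applied to $\chi\chi'$, shows that $\varphi_{ab}^{\,\lambda_a\lambda_b}$ divides $ff'$. On the other hand, $f'$ is $\varphi_{ab}^{\,\lambda_b}$ times an element coprime to $\varphi_{ab}$. Therefore $\varphi_{ab}^{\,\lambda_a\lambda_b-\lambda_b}$ divides $f$, and this exponent is $r_{ab}$.

\begin{stepi}
$\Phi_g$ divides $f$ in $R_L$.
\end{stepi}

By Step \ref{step:content}, $f=\prod_a\ell^{\binom{\lambda_a}2}f_1$ with $f_1\in R_L$. The $\varphi_{ab}$ with $a<b$ are pairwise coprime, so by Step \ref{step:pairs} the product $\prod_{a<b}\varphi_{ab}^{\,r_{ab}}$ divides $f_1$ over $\C$. It is a primitive integral polynomial, so it divides $f_1$ in $R_L$ by Gauss's lemma.

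\begin{stepi}
$\Phi_g\in\cC_L(\chi)$.
\end{stepi}

Let $D$ be the diagonal matrix with entries $1,2,\dots,\lambda_a$ on each $I_a$, and put $g(z)=g+zD$. For small $z$ we can choose $\chi(z)\in L^*$, depending continuously on $z$, with $\chi(0)=\chi$ and $\pi(\chi(z))=g(z)$.

Let $z\ne0$ be small. The $a$-th block of $g(z)$ has the distinct eigenvalues $c_a+z,\dots,c_a+\lambda_az$, so $g(z)$ is semisimple. The blocks $a$ and $b$ share $\min(\lambda_a,\lambda_b)$ eigenvalues if $c_a=c_b$, and none otherwise. Hence $\Theta^L_{t}=\Phi_g$ for $t=\diag(g(z))$, and $\Phi_g\in\cC_L(\chi(z))$ by Corollary \ref{cor:semisimple-part} \ref{item:ss-attained}. By Lemma \ref{lem:closed}, the same holds at $z=0$.
\end{proof}

\subsection{Dimensions}
Recall the number $d(g)$ from \eqref{eq:d(g)}. It depends only on the conjugacy class of $g$.

\begin{theorem}\label{thm:main}
Let $\chi\in G^*$ and $g=\pi(\chi)$.
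\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The dimension of every $U_\chi$-module is divisible by $d(g)=\ell^{\dim\cO_g/2}\,2^{r(g)}$.
\item There is a simple $U_\chi$-module of dimension $d(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:conjugation} for $G$, we may assume that $g$ is in Jordan form and that $\chi\in L^*$, with $L$ as above. By Theorem \ref{thm:graded} and Lemma \ref{lem:gradable}, the number $\Phi_g(1,\dots,1)$ divides the dimension of every $U_\chi$-module, and some module has this dimension. Such a module is necessarily simple.

It remains to evaluate \eqref{eq:Phi}. The space of matrices $Y$ with $J_aY=YJ_b$ has dimension $\min(\lambda_a,\lambda_b)$ if $c_a=c_b$, and is zero otherwise. So $Y\mapsto J_aY-YJ_b$ has rank $r_{ab}$ for $a\neq b$, and rank $\lambda_a^2-\lambda_a$ for $a=b$. Write $a\sim b$ if the two blocks belong to the same factor of $\GL_m\times\GL_n$. Then
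\begin{align*}
\tfrac12\dim\cO_g&=\sum_a\binom{\lambda_a}2+\sum_{a<b,\ a\sim b}r_{ab}, & r(g)&=\sum_{a<b,\ a\not\sim b}r_{ab}.
\end{align*}
The value of $\varphi_{ab}$ at $(1,\dots,1)$ is $\ell$ if $a\sim b$, and $2$ otherwise. Thus $\Phi_g(1,\dots,1)=d(g)$.
\end{proof}

As an application we find the central characters over which all simple modules have the largest possible dimension.

\begin{coro}
Put $d_{\max}=\ell^{\binom m2+\binom n2}\,2^{mn}$. Every simple $U$-module has dimension at most $d_{\max}$. Let $\pi(\chi)=(g_0,g_1)$. Then all simple $U_\chi$-modules have dimension $d_{\max}$ if and only if $g_0$ and $g_1$ are regular and have no common eigenvalue.
\end{coro}

\begin{proof}
By Proposition \ref{prop:conjugation} we may assume that $\chi=(b_+,b_-)$ with $b_-$ diagonal. The negative root vectors then generate a nilpotent subalgebra of $U_\chi$. A simple module therefore contains a common eigenvector of the $K_i$ which they kill. It is spanned by the ordered monomials in the positive root vectors, with exponents less than $h_{ij}$, applied to this vector. There are $d_{\max}$ such monomials.

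By Theorem \ref{thm:main}, all simple $U_\chi$-modules have dimension $d_{\max}$ exactly when $d(g)=d_{\max}$. This means that $\dim\cO_g$ is maximal and $r(g)=mn$.
\end{proof}

\begin{exa}
For $\gl(2|1)$ we have $g=(g_0,c)$ with $g_0\in\GL_2$ and $c\in\C^\times$. The values of $d(g)$ are as follows; compare \cite{AAB}.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $c$ is an eigenvalue of $g_0$ & $c$ is not an eigenvalue of $g_0$\\
\hline
$g_0$ scalar & $1$ & $4$\\
\hline
$g_0$ not scalar & $2\ell$ & $4\ell$\\
\hline
\end{tabular}
\end{center}
For general $m\ge n$, let $g_0$ and $g_1$ be regular unipotent. The smallest simple module then has dimension $\ell^{\binom m2+\binom n2}\,2^{(m-1)n}=d_{\max}/2^n$.
\end{exa}

\section{Future directions}\label{sec:future}

Three problems lie just outside the reach of the arguments above.

\begin{question}
What is the analogue of Theorem \ref{thm:main} for the orthosymplectic quantum supergroups, and for the other large quantum groups of \cite{AAY}?

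We used that every unipotent class of $\GL_m\times\GL_n$ is regular in a Levi subgroup. This fails outside type $A$, and for a distinguished class the centralizer has no non-central torus with which to grade.
\end{question}

\begin{question}
Does Theorem \ref{thm:graded} have a version at roots of unity of even order?

The relevant powers of the root vectors are then central only up to sign, so the group $G^*$ has to be modified. The even and odd contributions to $d(g)$ would no longer be coprime, but they remain distinct factors of \eqref{eq:Phi}.
\end{question}

\begin{question}
By Theorem \ref{thm:main}, $U_\chi$ is an algebra of $d(g)\times d(g)$ matrices over an algebra that has a one-dimensional module.Can this smaller algebra be described as a reduced $q$-W-superalgebra, in the spirit of \cite{S,WZ}?
\end{question}

\end{document}
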